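\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tends}{\rightsquigarrow}

\title{Vector bundles and group bundles in topological manifolds:\\ Hilbert's fifth problem over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

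\begin{document}
\maketitle

\begin{abstract}
A group bundle is a group object in the category of spaces over a fixed base. Its projection is not required to be open or locally trivial, and its fibres are not required to be manifolds. In this paper, we solve Hilbert's fifth problem for group bundles: if the total space and the base are topological manifolds, then the projection is a topological submersion and the bundle is a continuous family of Lie groups. In particular, a vector space object whose total space is a topological manifold is a vector bundle. Thus local triviality follows from the algebraic axioms, with no smooth structure or tangent functor present.
\end{abstract}

\tableofcontents

\section{Introduction}

The definition of a vector bundle $q:E\to M$ has two parts. The first is algebraic, and says that $E$ is a vector space in the category of spaces over $M$. The second, local triviality, says that certain charts exist. MacAdam \cite{MacAdam} showed that for smooth manifolds the second part can be traded for more algebra: smooth vector bundles are the differential bundles of Cockett and Cruttwell \cite{CC}. The reason is that the tangent functor supplies a vector bundle in advance, namely the vertical tangent bundle of $E$ along the zero section, and the axioms identify $E$ with it. The same mechanism underlies the characterisation of vector bundles by their homotheties \cite{GR}, and Ching \cite{Ching} has shown that it accounts for the differential bundles of any tangent category. On manifolds, then, these results inherit local triviality from the tangent bundle.

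This leaves the question of whether algebra can produce charts when there is no tangent bundle to inherit them from. Over a point, and for groups, that question is Hilbert's fifth problem, which was solved by Gleason, Montgomery and Zippin \cite{Gleason,MZ}. Our main result answers it over an arbitrary manifold. Throughout, \emph{manifold} means topological manifold without boundary. In Section~\ref{sub:families} we prove:

\begin{maintheorem}\label{thm:A}
Let $q:G\to M$ be a group bundle such that $G$ and $M$ are manifolds. Then $q$ is a topological submersion, and $G$ has a unique fibrewise smooth structure that makes it a family of Lie groups. The Lie algebras of the fibres form a vector bundle with a continuous bracket. Every morphism between two such group bundles is fibrewise smooth.
\end{maintheorem}

A continuous map between manifolds can have wild fibres of varying dimension, even when it has a section. So the classical theorem cannot simply be applied to each fibre, and in any case it would say nothing about how neighbouring fibres are related. For vector bundles we can also drop the hypothesis on the base and the scalar multiplication:

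\begin{maintheorem}\label{thm:B}
Let $q:E\to M$ be an abelian group bundle with connected torsion-free fibres. If $E$ is a manifold, then $q$ has a unique vector bundle structure with the given addition. Consequently, the category of vector space objects whose total space and base are manifolds is isomorphic to the category of vector bundles of constant rank over manifolds.
\end{maintheorem}

Both theorems come from the following criterion, which holds over any base. We call a group bundle \emph{locally Lie} if the exponential map identifies it, near the identity section, with a vector bundle of Lie algebras (Definition~\ref{def:locally-lie}).

\begin{maintheorem}\label{thm:C}
For a group bundle $q:G\to M$ of locally compact, second countable Hausdorff spaces, the following are equivalent:
\begin{enumerate}[(a)]
\item $G$ is locally Lie;
\item $q$ is a topological submersion at every point of the identity section;
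\item $G$ has no small subgroups, and the dimension of its fibres is locally constant.
\end{enumerate}
If $M$ is a manifold, they are also equivalent to:
\begin{enumerate}
\item[(d)] every point of the identity section has a neighbourhood in $G$ that is a manifold.
\end{enumerate}
\end{maintheorem}

We give three further results. A group bundle between manifolds is locally trivial if its fibres are compact and connected (Corollary~\ref{cor:compact}). A manifold of dimension at least five is smoothable as soon as its tangent microbundle underlies an additive bundle, which is the first axiom of a tangent category (Corollary~\ref{cor:smoothing}). Finally, the source fibres of any topological groupoid whose arrows and objects form manifolds are homology manifolds (Theorem~\ref{thm:groupoids}). They need not be manifolds, so Theorem~\ref{thm:A} itself does not extend to all groupoids.

The proof has two parts. In Section~\ref{sec:thom} we use Verdier duality on the total space to put a Thom class on all the fibres at once. This class forces each fibre to be a Lie group of the expected dimension. It also excludes small subgroups, by an averaging argument modelled on proofs of Newman's theorem \cite{Newman,Dress}. In Section~\ref{sec:lie} we prove a Lie--Trotter product formula in which the fibre is allowed to move, and use it to build the vector bundle that a tangent functor would have supplied. The convolution estimates used there are those of Gleason and Yamabe \cite{Gleason,Yamabe}, in a form close to \cite{Tao}. That such estimates can be made uniform is known from the work of Breuillard, Green and Tao on approximate groups \cite{BGT}.

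The closest earlier results that we know assume that the fibres are manifolds. Ra\'zny \cite{Razny} solves Hilbert's fifth problem for transitive groupoids whose source fibres and isotropy groups are manifolds. Group bundles are the groupoids at the opposite extreme, where no arrow compares one fibre with another. McGaffey \cite{McGaffey} studies when convergence of local Lie group laws on a fixed Euclidean domain can be improved to smooth convergence by changes of coordinates. This is a sequential relative of the implication from (b) to (a). Families of Lie groups with the submersion property built into the definition are studied in \cite{DL,Paterson}.

\subsection{Group bundles}

In this section, we fix our terminology. A \emph{space} is locally compact, second countable and Hausdorff, and we choose a metric on it when convenient. A manifold has the same dimension at every point. Fibre products are formed in spaces, and are not assumed to be manifolds.

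\begin{definition}
A \emph{monoid bundle} is a continuous map $q:G\to M$ with a continuous section $e$ and a continuous multiplication $G\times_M G\to G$ over $M$ that make each fibre a monoid. It is an \emph{additive bundle} if the fibres are commutative. It is a \emph{group bundle} if the fibres are groups and inversion is continuous on $G$. A \emph{vector space object} is an abelian group bundle with a continuous scalar multiplication $\R\times G\to G$ that makes each fibre a real vector space. A \emph{morphism} is a continuous fibrewise homomorphism over a continuous map of bases.
\end{definition}

For $S\subseteq G$, $x\in M$ and $A\subseteq M$ we write $S_x=S\cap q^{-1}(x)$ and $S_A=S\cap q^{-1}(A)$. Products of subsets are taken fibrewise, so a product of compact sets is compact. When $M$ is compact, $h_n\to e$ means that every neighbourhood of $e(M)$ contains almost all $h_n$. In that case, for a continuous function $f$ on $G$ with compact support,
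\begin{equation}\label{eq:uniform}
\sup_{g\in G_{q(h_n)}}\big(|f(h_ng)-f(g)|+|f(gh_n)-f(g)|\big)\to 0,
\end{equation}
as one sees by passing to convergent subsequences.

\begin{definition}
A map $q:G\to M$ is a \emph{topological submersion} at $g$ if some open neighbourhood of $g$ has an open embedding over $M$ into $M\times\R^d$ for some $d$. A \emph{fibrewise smooth structure} is a maximal atlas of such charts whose transition maps are \emph{fibrewise smooth}: all their partial derivatives in the $\R^d$ variables exist and are jointly continuous. A \emph{family of Lie groups} is a group bundle with a fibrewise smooth structure for which multiplication and inversion are fibrewise smooth.
\end{definition}

\begin{definition}
A group bundle has \emph{no small subgroups} if every point $e(x)$ has a neighbourhood in $G$ that contains no non-trivial subgroup of any fibre.
\end{definition}

For a group bundle $G$, let $\g$ be the set of continuous homomorphisms $X:\R\to G_x$, for all $x\in M$, with the topology of locally uniform convergence of maps into $G$. Put $\exp X=X(1)$. The projection $\g\to M$, the map $\exp$ and the scalar multiplication $(sX)(t)=X(st)$ are continuous. If $G_x$ is a Lie group, then $\g_x$ is its Lie algebra.

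\begin{definition}\label{def:locally-lie}
A group bundle $G$ is \emph{locally Lie} if:
\begin{itemize}
\item every fibre is a Lie group,
\item $\g\to M$ is a vector bundle and its bracket is continuous,
\item $\exp$ restricts to an open embedding on a neighbourhood of the zero section.
\end{itemize}
\end{definition}

Since $\exp$ preserves fibres, these conditions can be checked over a neighbourhood of each point of $M$.

\subsection{Locally compact groups}

We use two forms of the solution of the classical problem. For the first see \cite{Yamabe,Tao}, and for the second see \cite[\S\S4.9--4.10]{MZ}.

\begin{theorem}\label{thm:classical}
Let $H$ be a second countable, locally compact Hausdorff group.
\begin{enumerate}[(i)]
\item If some neighbourhood of the identity contains no non-trivial subgroup, then $H$ is a Lie group.
\item If $H$ is finite-dimensional, then the identity has arbitrarily small open neighbourhoods homeomorphic to $T\times\R^j$, with $T$ compact and totally disconnected. If $H$ is locally Euclidean, then it is a Lie group.
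\end{enumerate}
\end{theorem}

We also use two standard facts about a Lie group. If $w$ is a smooth curve starting at the identity with derivative $X$, then
\begin{equation}\label{eq:euler}
w(1/N)^{\lfloor tN\rfloor}\to\exp(tX)\qquad (N\to\infty),
\end{equation}
locally uniformly in $t$. Next, suppose that the Lie algebra has a norm with $|[X,Y]|\le|X||Y|$. Then the Baker--Campbell--Hausdorff series $X*Y$ is dominated by a universal power series that converges for $|X|+|Y|<\log2$, and in this range $\exp X\exp Y=\exp(X*Y)$. In particular, there is an absolute constant $c_0$ with
\begin{equation}\label{eq:bch}
|X*Y-X-Y|\le c_0|X||Y|\qquad\text{for }|X|+|Y|\le\tfrac12 .
\end{equation}

\section{Thom classes of group bundles}\label{sec:thom}

In this section, we prove that each of the conditions (b) and (d) of Theorem~\ref{thm:C} implies (c). We use sheaf cohomology with coefficients in $\Lambda=\Z$ or $\Z/2$, which agrees with \v{C}ech cohomology on our spaces. All functors on sheaves are derived. For proper base change and Verdier duality see \cite[Chapters II and III]{KS}.

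\subsection{Sections of maps between manifolds}

A finite-dimensional space $X$ is a \emph{$\Lambda$-homology manifold} of dimension $m$ if its dualising complex $\omega_X$ is locally isomorphic to $\Lambda_X[m]$. Every manifold is one.

Let $e$ be a section of a map $q:E\to M$, and let $\tau$ be a class of degree $d$ with supports in the image of $e$. We write $\tau_x$ for its restriction to $H^d_{\{e(x)\}}(E_x)$. We use the same symbol for the image of this restriction in $H^d_c(\Omega)$, for any open neighbourhood $\Omega$ of $e(x)$ in $E_x$.

\begin{lemma}\label{lem:thom}
Suppose that $x_0\in M$ and $e(x_0)\in E$ have open neighbourhoods that are $\Lambda$-homology manifolds of dimensions $m$ and $m+d$. Then there are arbitrarily small open neighbourhoods $V$ of $x_0$ and $W$ of $e(x_0)$, with $e(V)\subseteq W$ and $q(W)=V$, together with
\[
\tau\in H^d_{e(V)}(W)\qquad\text{and}\qquad \mathrm{tr}:(q|_W)_!\Lambda_W[d]\to\Lambda_V,
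\]
such that the stalk $\mathrm{tr}_x:H^d_c(W_x)\to\Lambda$ sends $\tau_x$ to $1$ for every $x\in V$.
\end{lemma}

\begin{proof}
Choose open neighbourhoods $W'$ of $e(x_0)$ and $V$ of $x_0$ on which the dualising complexes are constant, with $e(V)\subseteq W'$. Put $W=W'_V$, and regard $q$ and $e$ as maps between $W$ and $V$. Since $q^!\omega_V=\omega_W$, we have $q^!\Lambda_V\cong\Lambda_W[d]$. Since $qe=id$, we have $e^!\Lambda_W[d]\cong\Lambda_V$. Define $\tau$ and $\mathrm{tr}$ to be the counits
\[
e_!\Lambda_V=e_!e^!q^!\Lambda_V\to q^!\Lambda_V,\qquad q_!q^!\Lambda_V\to\Lambda_V .
\]
As $e$ is a closed embedding, the first is an element of $H^d_{e(V)}(W)$. The composite $\mathrm{tr}\circ q_!(\tau)$ is the counit for $qe$, so it is the identity of $\Lambda_V$. By proper base change, the stalk of $q_!(\tau)$ at $x$ is the map $\Lambda\to H^d_c(W_x)$ that sends $1$ to $\tau_x$.
\end{proof}

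\subsection{The fibres are Lie groups}

\begin{proposition}\label{prop:fibres}
In Lemma~\ref{lem:thom}, suppose that $E=G$ is a group bundle. Then for every $x\in V$ the fibre $G_x$ is a Lie group of dimension $d$, and $\tau_x$ generates $H^d_{\{e(x)\}}(G_x)\cong\Lambda$.
\end{proposition}

\begin{proof}
The group $G_x$ is locally compact, and it is finite-dimensional because $W_x$ is. By Theorem~\ref{thm:classical}(ii), the identity has an open neighbourhood $\Omega\cong T\times\R^j$ in $W_x$, with $T$ compact and totally disconnected. Say the identity corresponds to $(t_0,0)$. The class $\tau_x$ is non-zero in $H^d_c(\Omega)$, because its trace is $1$.

Now $H^d_c(T\times\R^j)=H^{d-j}(T)$. This group vanishes unless $j=d$, in which case it consists of the locally constant functions $T\to\Lambda$. The value at $t$ is found by restricting to $\{t\}\times\R^d$. Since $\tau_x$ is supported at $(t_0,0)$, the corresponding function vanishes away from $t_0$. It is non-zero, so $t_0$ is isolated in $T$. Thus $G_x$ is locally Euclidean of dimension $d$, and hence a Lie group. Finally, $\tau_x$ is a generator because a linear form sends it to $1$.
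\end{proof}

\subsection{There are no small subgroups}

\begin{proposition}\label{prop:newman}
Let $G\to V$ be a group bundle whose fibres are Lie groups of dimension $d$. Suppose that $\tau\in H^d_{e(V)}(G;\Z)$ is such that $\tau_x$ is a generator for every $x$. Then $G$ has no small subgroups.
\end{proposition}

\begin{proof}
The claim is local, so we may assume that $V$ is compact. Let $O$ be a relatively compact open neighbourhood of $e(V)$. Then $\tau$ gives a class in $H^d_c(O)=\tilde H^d(O^+)$, where $O^+$ is the one-point compactification. Every \v{C}ech class on a compact space is pulled back from a finite polyhedron. So this class is $f^*\alpha$ for a finite polyhedron $P\subseteq\R^N$ with base point $0$, a pointed map $f:O^+\to P$ and a class $\alpha\in\tilde H^d(P)$. Extend $f$ by zero to a continuous map $G\to P$ with compact support.

Choose $\epsilon>0$ and a retraction $r$ of the $\epsilon$-neighbourhood of $P$ onto $P$. By \eqref{eq:uniform}, there is a compact neighbourhood $U$ of $e(V)$ such that $|f(gh)-f(g)|<\epsilon$ whenever $h\in U_x$ and $g\in G_x$.

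Suppose that some $U_x$ contains a non-trivial subgroup. Its closure is a compact Lie group, so $U_x$ contains a subgroup $H$ of prime order $p$. Put $\Omega=O_xH$, and for $g\in G_x$ and $0\le t\le1$ put
\[
f_t(g)=r\Big((1-t)f(g)+\frac tp\sum_{h\in H}f(gh)\Big).
\]
These maps vanish outside the relatively compact open set $\Omega\subseteq G_x$, so they form a pointed homotopy of maps $\Omega^+\to P$. We have $f_0^*\alpha=\tau_x$, and $f_1$ is invariant under right translation by $H$. Hence $\tau_x=\pi^*\beta$, where $\pi:\Omega\to\Omega/H$ is the quotient map and $\beta\in H^d_c(\Omega/H)$.

Give $G_x$ a right-invariant orientation. Then $\pi$ is a $p$-sheeted covering of oriented $d$-manifolds. Evaluating on fundamental classes gives
\[
\pm1=\langle\tau_x,[\Omega]\rangle=p\,\langle\beta,[\Omega/H]\rangle,
\]
which is impossible in $\Z$.
\end{proof}

\begin{corollary}\label{cor:to-c}
In Theorem~\ref{thm:C}, (b) implies (c). If $M$ is a manifold, then (d) implies (c).
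\end{corollary}

\begin{proof}
For (d), apply Lemma~\ref{lem:thom} with $\Lambda=\Z$. By excision, $\tau$ is a class in $H^d_{e(V)}(G_V)$, and Propositions~\ref{prop:fibres} and~\ref{prop:newman} apply.

For (b), take a submersion chart at $e(x_0)$. After a fibrewise translation and shrinking, it has the form $V\times\R^d$ with $e$ as the zero section. The fibres over $V$ are locally Euclidean, so they are Lie groups of dimension $d$. Apply Proposition~\ref{prop:newman} to the pullback of a generator of $H^d_{\{0\}}(\R^d)$.
\end{proof}

\section{Relating group bundles and bundles of Lie algebras}\label{sec:lie}

In this section, we prove that (c) implies (a) in Theorem~\ref{thm:C}. Let $G\to M$ be a group bundle with no small subgroups. Its fibres are Lie groups by Theorem~\ref{thm:classical}(i). The conclusion is local, so we assume throughout the section that $M$ is compact. By continuity of multiplication, we can fix a symmetric, relatively compact open neighbourhood $U$ of $e(M)$ such that the compact symmetric set
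\[
K=\overline U^{\,3}
\]
contains no non-trivial subgroup. The hypothesis on dimensions is not used until Section~\ref{sub:trivial}.

\subsection{Escape times}

For a finite symmetric set $Q\subseteq G_x$ containing the identity, let $\nu(Q)$ be the least $n\ge1$ with $Q^n\not\subseteq U$, or $\infty$ if there is none. For $g\in G$, let $\nu(g)$ be the least $n\ge1$ with $g^n\notin U$, with the same convention.

\begin{lemma}\label{lem:trap}
For every open neighbourhood $O$ of $e(M)$ there is an integer $k(O)$ such that $g,g^2,\dots,g^{k(O)}\in K$ implies $g\in O$. In particular, $g_n\to e$ if and only if $\nu(g_n)\to\infty$.
\end{lemma}

\begin{proof}
The sets $\{g\notin O: g,\dots,g^k\in K\}$ are compact and decrease with $k$. An element of their intersection would generate a non-trivial subgroup inside $K$, so one of them is empty. The last assertion follows from this and the continuity of the power maps.
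\end{proof}

Given positive integers $N_n\to\infty$, elements $a_n\in G$ and $X\in\g$, we write
\[
a_n\tends X\quad\text{if}\quad a_n^{\lfloor tN_n\rfloor}\to X(t)\text{ locally uniformly in }t\in\R .
\]
In that case $\nu(a_n)>cN_n$ for large $n$, for any $c>0$ with $X([0,c])\subseteq U$. If $X=0$, then every $c>0$ qualifies.

\begin{lemma}\label{lem:compactness}
\begin{enumerate}[(i)]
\item If $\nu(a_n)\ge cN_n$ for some $c>0$, then $a_n\tends X$ along a subsequence, for some $X\in\g$.
\item The set $B=\{X\in\g:X([-1,1])\subseteq\overline U\}$ is a compact neighbourhood of the zero section. Every compact subset of $\g$ lies in a multiple of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t$ in a bounded interval, the elements $a_n^{\lfloor tN_n\rfloor}$ lie in a fixed power of $\overline U$. By Lemma~\ref{lem:trap}, $a_n^{j_n}\to e$ whenever $j_n/N_n\to0$. Multiplication is uniformly continuous on compact sets. Hence the distance between $a_n^{\lfloor s_nN_n\rfloor}$ and $a_n^{\lfloor t_nN_n\rfloor}$ tends to zero whenever $s_n$ is bounded and $s_n-t_n\to0$. The Arzel\`a--Ascoli argument gives a subsequence that converges locally uniformly to a continuous map. The limit is a homomorphism into a single fibre.

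(ii) The set $B$ is closed and is a neighbourhood of the zero section. If $X_n\in B$ and $t_n\to0$, then $X_n(t_n)\to e$ by Lemma~\ref{lem:trap}. So $B$ is compact by the argument in (i). The interiors of the sets $RB$ increase with $R>0$ and cover $\g$.
\end{proof}

\subsection{A product formula across fibres}

For a bounded function $f$ on $G_x$ and $h\in G_x$, write $(L_hf)(g)=f(h^{-1}g)$ and $\partial_h=L_h-1$. Let $\|f\|$ be the supremum norm. Note that $\|\partial_{hh'}f\|\le\|\partial_hf\|+\|\partial_{h'}f\|$. We first carry out Gleason's construction, with constants that do not depend on the fibre.

\begin{lemma}\label{lem:bump}
There are a constant $C$ and a function $\theta:G\to[0,\infty)$, with $\theta(h_n)\to0$ whenever $h_n\to e$, that have the following property. Let $Q\subseteq U_x$ be finite, symmetric and contain the identity, and let $N$ be an integer with $1\le N\le\nu(Q)$. Then there is a function $\psi:G_x\to[0,C]$ such that:
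\begin{enumerate}[(i)]
\item if $\|\partial_w\psi\|<1$, then $w\in K$;
\item if $a_1,\dots,a_j\in Q$ and $w_i=a_1\cdots a_i$, then
\[
\Big\|\partial_{w_j}\psi-\sum_{i=1}^j\partial_{a_i}\psi\Big\|\le\frac jN\max_{0\le i<j}\theta(w_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a continuous function $\eta:G\to[0,1]$ that is supported in $U$ and equals $1$ on a symmetric open neighbourhood $U'$ of $e(M)$. Cover $K$ by finitely many open sets, each so small that $g^{-1}g'\in U'$ for any two of its elements in the same fibre. Let $C$ be the number of these sets. Normalise the left Haar measure of each $G_x$ so that $U'_x$ has measure $1$. Then $K_x$ is covered by at most $C$ left translates of $U'_x$, so it has measure at most $C$. For $h\in G_x$ put
\[
\theta(h)=C\sup\{|\eta(y^{-1}h^{-1}yz)-\eta(z)|:y\in K_x,\ z\in G_x\}.
\]
If $h_n\to e$ and $y_n\in K_{q(h_n)}$, then $y_n^{-1}h_n^{-1}y_n\to e$. So $\theta(h_n)\to0$ by \eqref{eq:uniform}.

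Given $Q$ and $N$, let $l(g)$ be the least $l\ge0$ with $g\in Q^lU_x$, or $\infty$ if there is none. Put $\varphi=\max(0,1-l/N)$. This is a Borel function that equals $1$ on $U_x$ and vanishes outside $Q^{N-1}U_x\subseteq U_x^2$. For $a\in Q$, the function $\partial_a\varphi$ vanishes outside $K_x$ and has norm at most $1/N$. Define
\[
\psi(g)=\int_{G_x}\varphi(y)\,\eta(y^{-1}g)\,dy .
\]
Then $0\le\psi\le C$, $\psi(e(x))\ge1$, and $\psi$ vanishes outside $K_x$. If $\|\partial_w\psi\|<1$, then $\psi(w^{-1})>0$, which proves (i).

For $a\in Q$ and $h\in G_x$, left invariance of the measure gives
\[
(\partial_h\partial_a\psi)(g)=\int_{G_x}(\partial_a\varphi)(y)\big(\eta(y^{-1}h^{-1}g)-\eta(y^{-1}g)\big)\,dy .
\]
Thus $\|\partial_h\partial_a\psi\|\le\theta(h)/N$. Now (ii) follows from the identity
\[
\partial_{w_j}=\sum_{i=1}^jL_{w_{i-1}}\partial_{a_i}=\sum_{i=1}^j\partial_{a_i}+\sum_{i=1}^j\partial_{w_{i-1}}\partial_{a_i}. \qedhere
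\]
\end{proof}

\begin{proposition}\label{prop:product}
Let $a_n,b_n\in G_{x_n}$. If $a_n\tends X$ and $b_n\tends Y$, then $a_nb_n\tends X+Y$.
\end{proposition}

\begin{proof}
The points $x_n$ converge to a point $x$, and $X,Y\in\g_x$. Let $Q_n=\{e(x_n),a_n^{\pm1},b_n^{\pm1}\}$, which lies in $U$ for large $n$.

First we show that $\liminf\nu(Q_n)/N_n>0$. If not, pass to a subsequence on which $\nu_n=\nu(Q_n)$ is finite and $\nu_n/N_n\to0$. Let $\psi_n$ be given by Lemma~\ref{lem:bump} for $Q_n$ and $N=\nu_n$. Fix a positive integer $R$. The powers $a^i$, with $a\in Q_n$ and $0\le i\le R\nu_n$, tend to $e(x)$ uniformly. Applying Lemma~\ref{lem:bump}(ii) to the word $a^{R\nu_n}$ gives
\[
R\nu_n\|\partial_a\psi_n\|\le C+o(1).
\]
Since $R$ is arbitrary, $\nu_n\max_{a\in Q_n}\|\partial_a\psi_n\|\to0$. Put $k=k(U)$. For large $n$, every $w\in Q_n^{k\nu_n}$ therefore has $\|\partial_w\psi_n\|<1$, and so lies in $K$. Lemma~\ref{lem:trap} now gives $Q_n^{\nu_n}\subseteq U$, contrary to the definition of $\nu_n$.

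So there is $c>0$ with $\nu(Q_n)\ge cN_n$ for large $n$, and then $\nu(a_nb_n)\ge cN_n/2$. By Lemma~\ref{lem:compactness}(i), it is enough to show that if $a_nb_n\tends Z$ along a subsequence, then $Z=X+Y$. Now let $\psi_n$ be given by Lemma~\ref{lem:bump} for $Q_n$ and $N=\lfloor cN_n\rfloor$.

Fix $\epsilon>0$, and let $O$ be an open neighbourhood of $e(M)$ on which $\theta<\epsilon$. Let $0<t<c/(2k(O))$ and $j=\lfloor tN_n\rfloor$. By Lemma~\ref{lem:trap}, $Q_n^{2j}\subseteq O$ for large $n$. The words $a_n^jb_n^j$ and $(a_nb_n)^j$ consist of the same $2j$ letters, so they give the same sum in Lemma~\ref{lem:bump}(ii). Hence $u_n=(a_nb_n)^{-j}a_n^jb_n^j$ satisfies
\[
\|\partial_{u_n}\psi_n\|=\|\partial_{a_n^jb_n^j}\psi_n-\partial_{(a_nb_n)^j}\psi_n\|\le\frac{4j\epsilon}{\lfloor cN_n\rfloor}\longrightarrow\frac{4t\epsilon}{c}.
\]
For each integer $i$ with $|i|<c/(4t\epsilon)$, it follows that $u_n^i\in K$ for large $n$. Letting $n\to\infty$, we find that the curve $w(t)=Z(-t)X(t)Y(t)$ in $G_x$ satisfies
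\[
w(t)^i\in K\qquad\text{for }|i|<\frac c{4t\epsilon}.
\]
This holds for all small $t>0$, and $w'(0)=X+Y-Z$. By \eqref{eq:euler}, $\exp(s(X+Y-Z))\in K$ for $|s|<c/(4\epsilon)$. As $\epsilon$ is arbitrary, the whole one-parameter subgroup lies in $K$. So it is trivial, and $Z=X+Y$.
\end{proof}

\begin{corollary}\label{cor:addition}
Addition is continuous on $\g\times_M\g$.
\end{corollary}

\begin{proof}
Let $X_n\to X$ and $Y_n\to Y$, with $X_n,Y_n\in\g_{x_n}$. By \eqref{eq:euler} in $G_{x_n}$, we can choose $N_n\ge n$ so that, for $a_n=X_n(1/N_n)$ and $b_n=Y_n(1/N_n)$, the point $(a_nb_n)^{\lfloor tN_n\rfloor}$ is within $1/n$ of $(X_n+Y_n)(t)$ for all $|t|\le n$. Since $a_n\tends X$ and $b_n\tends Y$, Proposition~\ref{prop:product} gives $X_n+Y_n\to X+Y$.
\end{proof}

\subsection{The Lie algebras form a vector bundle}\label{sub:trivial}

We now assume also that every fibre has dimension $d$. We first trivialise $\g$ along sequences, and then obtain local sections as barycentres.

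\begin{lemma}\label{lem:sequences}
Every convergent sequence $y_n\to y$ in $M$ has a subsequence for which there are linear isomorphisms $F_n:\R^d\to\g_{y_n}$ and $F:\R^d\to\g_y$ such that:
\begin{enumerate}[(i)]
\item $F_n^{-1}(B_{y_n})\subseteq[-1,1]^d$;
\item $F_nv_n\to Fv$ if and only if $v_n\to v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $Z_n^1,\dots,Z_n^d\in B_{y_n}$ spanning a parallelepiped of maximal volume, and put $F_nv=\sum v_iZ_n^i$. Then (i) holds by Cramer's rule. Pass to a subsequence on which each $Z^i_n$ has a limit $Z^i$, and put $Fv=\sum v_iZ^i$. By Corollary~\ref{cor:addition}, $v_n\to v$ implies $F_nv_n\to Fv$.

If $F$ had a kernel, it would contain a vector $v\notin[-1,1]^d$. Then $F_nv\to0$, so $F_nv\in B$ for large $n$, contradicting (i). Thus $F$ is injective, and it is an isomorphism because $\dim\g_y=d$. Finally, suppose that $F_nv_n\to Fv$. The sequence $v_n$ is bounded, by (i) and Lemma~\ref{lem:compactness}(ii). Each of its limit points $v'$ satisfies $Fv'=Fv$, so $v_n\to v$.
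\end{proof}

\begin{proposition}\label{prop:vector}
The projection $\g\to M$ is a vector bundle, and its bracket is continuous.
\end{proposition}

\begin{proof}
Let $\chi\ge0$ be a continuous function on $\g$ with compact support. For those $y$ such that $\chi$ does not vanish identically on $\g_y$, put
\[
\sigma_\chi(y)=\int_{\g_y}X\chi(X)\,dX\Big/\int_{\g_y}\chi(X)\,dX .
\]
This does not depend on the normalisation of Lebesgue measure. In the situation of Lemma~\ref{lem:sequences}, the functions $\chi F_n$ are uniformly bounded, are supported in a fixed cube, and converge pointwise to $\chi F$. Hence the domain of $\sigma_\chi$ is open, and $\sigma_\chi$ is continuous by dominated convergence.

Fix $x\in M$. Taking functions supported near the vectors of a basis of $\g_x$, we get local sections $\sigma_1,\dots,\sigma_d$ that form a basis at $x$. The map $\Phi(y,v)=\Phi_yv=\sum v_i\sigma_i(y)$ is continuous. In the situation of Lemma~\ref{lem:sequences}, the matrices $F_n^{-1}\Phi_{y_n}$ converge to $F^{-1}\Phi_y$. It follows that $\Phi_y$ is invertible for $y$ near $x$, and that $\Phi^{-1}$ is continuous there. So $\Phi$ is a local trivialisation.

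The adjoint action $(g,X)\mapsto gX(\cdot)g^{-1}$ is continuous on $G\times_M\g$. In a trivialisation, the matrix $\Ad_{X(t)}=e^{t\ad X}$ therefore depends continuously on $(t,X)$. Near any given $X$, for a small fixed $\delta>0$, we have
\[
\ad X=\big(\Ad_{X(\delta)}-1\big)\Big(\int_0^\delta\Ad_{X(t)}\,dt\Big)^{-1}.
\]
So the bracket is continuous.
\end{proof}

\begin{proposition}\label{prop:exp}
The map $\exp$ restricts to an open embedding on a neighbourhood of the zero section.
\end{proposition}

\begin{proof}
Choose a continuous norm on $\g$ with $|[X,Y]|\le|X||Y|$, and let $D_r$ be the bundle of closed balls of radius $r$. The product $X*Y$ is continuous near the zero section. Take $r$ so small that for $X,Y\in D_r$ in the same fibre, the vector $Z=(-Y)*X$ lies in $B$ and satisfies $Y*Z=X$. If $\exp X=\exp Y$, then $Z(1)$ is the identity, so $Z(\R)=Z([0,1])\subseteq K$. Hence $Z=0$ and $X=Y$. Thus $\exp$ embeds the compact set $D_r$, and it remains to show that $\exp D_r$ is a neighbourhood of $e(M)$.

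Suppose that $g_n\to e(x)$ with $g_n\in G_{x_n}\setminus\exp D_r$. The compact set $S_n=g_n\exp((D_r)_{x_n})$ misses $e(M)$, so $\nu$ is bounded on $S_n$ by Lemma~\ref{lem:trap}. Choose $h_n=g_n\exp Y_n\in S_n$, with $Y_n\in D_r$, at which $\nu$ takes its maximum $N_n$. Then $N_n\ge\nu(g_n)\to\infty$, so $h_n\to e(x)$, and hence $Y_n\to0$.

By Lemma~\ref{lem:compactness}(i), we may assume that $h_n\tends X$. Since $\g$ is a vector bundle, there are $X_n\in\g_{x_n}$ with $X_n\to X$. Then $b_n=\exp(-X_n/N_n)\tends-X$, so $h_nb_n\tends0$ by Proposition~\ref{prop:product}. Therefore $\nu(h_nb_n)>N_n$ for large $n$. But
\[
h_nb_n=g_n\exp\big(Y_n*(-X_n/N_n)\big)
\]
lies in $S_n$ for large $n$. This contradicts the choice of $N_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Propositions~\ref{prop:vector} and~\ref{prop:exp}, applied over small compact neighbourhoods in $M$, show that (c) implies (a). Clearly (a) implies (b), and (a) implies (d) when $M$ is a manifold. Corollary~\ref{cor:to-c} gives the remaining implications.
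\end{proof}

\section{Group bundles in topological manifolds}

In this section, we deduce Theorems~\ref{thm:A} and~\ref{thm:B}. We then turn to monoid bundles and groupoids, and end with examples that show which hypotheses are needed.

\subsection{Group bundles are families of Lie groups}\label{sub:families}

Theorem~\ref{thm:C} gives charts along the identity section. To translate them to an arbitrary point of $G$ we need a local section through that point, and we obtain one from invariance of domain.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:C}, $G$ is locally Lie, and $\g$ has rank $d=\dim G-\dim M$. Fix $g\in G$. Trivialise $\g$ over a small open neighbourhood $V$ of $q(g)$, and choose a norm on $\R^d$ with $|[X,Y]|\le|X||Y|$ in every fibre. Let $D$ be the open ball of radius $r$. We take $r\le1/10$ so small that $c_0r\le1/2$ and that, after shrinking $V$, the map $\exp$ is an open embedding on $V\times3D$. Write $\log$ for the $\R^d$ component of its inverse.

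Choose an open neighbourhood $O\subseteq G_V$ of $g$ such that $h^{-1}u\in\exp(V\times D)$ for all $h,u\in O$ in the same fibre. Choose a continuous function $\chi\ge0$ with compact support in $O$ and with $\chi(g)>0$. Put $O'=\{\chi>0\}$. For $y\in q(O')$, let $\mu_y$ be the probability measure on $G_y$ proportional to $\chi$ times left Haar measure. For $h\in O'_y$ define
\[
F(h)=\int_{G_y}\log(h^{-1}u)\,d\mu_y(u)
=\frac{\int_DX\,\chi(h\exp X)J_y(X)\,dX}{\int_D\chi(h\exp X)J_y(X)\,dX}.
\]
Here $J_y(X)=\det\big((1-e^{-\ad X})/\ad X\big)$ is the density of left Haar measure in exponential coordinates. It is continuous in $(y,X)$, so the second formula shows that $F:O'\to\R^d$ is continuous.

Let $h$ and $h'=h\exp Y$ lie in $O'_y$, with $Y\in D$. If $u=h\exp X\in O_y$ with $X\in D$, then $\log(h'^{-1}u)=(-Y)*X$. By \eqref{eq:bch}, this is within $|Y|/2$ of $X-Y$. Integrating gives
\[
|F(h')-F(h)+Y|\le|Y|/2 ,
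\]
so $F$ is injective on each fibre. Thus $(q,F):O'\to V\times\R^d$ is a continuous injection between manifolds of the same dimension. By invariance of domain it is an open embedding. So $q$ is a topological submersion.

In particular, every point of $G$ lies on a continuous local section $\sigma$. We take as charts the open embeddings
\[
(y,X)\mapsto\sigma(y)\exp X,
\]
with $X$ in a small ball as above. Suppose that the charts for $\sigma$ and $\sigma'$ overlap at $\sigma(y_0)\exp X_0$. For $y$ near $y_0$ we have $\sigma(y)\exp X_0=\sigma'(y)\exp Z(y)$, with $Z$ continuous. The transition map near $(y_0,X_0)$ is then $X\mapsto Z(y)*((-X_0)*X)$. It is fibrewise smooth, because $*$ is a uniformly dominated power series whose coefficients are continuous in $y$. Multiplication and inversion are fibrewise smooth, because for small $X$ and $Y$
\[
\sigma\exp X\cdot\sigma'\exp Y=\sigma\sigma'\exp\big((\Ad_{\sigma'}^{-1}X)*Y\big),\qquad
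(\sigma\exp X)^{-1}=\sigma^{-1}\exp(-\Ad_\sigma X).
\]

A morphism $f$ over $f_0$ induces a continuous fibrewise linear map $f_*X=f\circ X$. Locally we can write $f(\sigma(y))=\sigma'(f_0(y))\exp Z(y)$, with $Z$ continuous and small. In charts $f$ is then $X\mapsto Z(y)*f_*X$, so it is fibrewise smooth.

Finally, consider any fibrewise smooth structure that makes $G$ a family of Lie groups. By the theorem on differential equations with parameters, the exponential map on its vertical tangent bundle along $e$ is continuous and fibrewise smooth. This identifies that vector bundle with $\g$. By the inverse function theorem with parameters, the maps $\sigma\exp$ are charts of the given structure near $X=0$. So the two structures agree.
\end{proof}

A family of Lie groups need not be locally trivial, since its Lie algebra can vary. For compact connected fibres, local triviality follows by the averaging method of Grove, Karcher and Ruh \cite{GKR}.

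\begin{corollary}\label{cor:compact}
Let $G\to M$ be a group bundle with compact connected fibres, such that $G$ and $M$ are manifolds. Then it is locally trivial as a group bundle.
\end{corollary}

\begin{proof}
Fix $x\in M$ and a relatively compact open set $O\supseteq G_x$. Nearby fibres meet $O$ and miss its boundary, so they lie in $O$. Hence $G_A$ is compact for a small compact neighbourhood $A$ of $x$. The Haar probability measures of the fibres over $A$ vary weakly continuously. Indeed, if $y_n\to y$, then every element of $G_y$ is a limit of elements of the $G_{y_n}$ by Theorem~\ref{thm:A}, so every weak limit of their Haar measures is left-invariant on $G_y$.

Embed $G_x$ in a unitary group, and let $r$ be a smooth retraction onto $G_x$ of a neighbourhood in the space of matrices. Using Tietze's theorem and $r$, and shrinking $A$, we extend the identity of $G_x$ to a continuous map $f:G_A\to G_x$. By shrinking $A$ further, we make $\delta=\sup\|f(gh)-f(g)f(h)\|$ as small as we like. Put
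\[
c(g,h)=f(gh)f(h)^{-1},\qquad\bar f(g)=\int_{G_{q(g)}}c(g,h)\,dh,\qquad f'=r\bar f .
\]
The points $c(g,h)$ lie in $G_x$ and are within $\delta$ of $f(g)$. Averaging the Taylor expansion of $r$ at $\bar f(g)$ gives $\|f'-\bar f\|=O(\delta^2)$. Since $c(g_1g_2,h)=c(g_1,g_2h)c(g_2,h)$, we also have
\[
\bar f(g_1g_2)-\bar f(g_1)\bar f(g_2)=\int\big(c(g_1,g_2h)-\bar f(g_1)\big)\big(c(g_2,h)-\bar f(g_2)\big)\,dh=O(\delta^2).
\]
So $f'$ is continuous, is within $O(\delta)$ of $f$, and is multiplicative up to $O(\delta^2)$. The implied constants depend only on $r$. On iterating, we obtain in the limit a continuous fibrewise homomorphism $f_\infty:G_A\to G_x$ that is the identity on $G_x$.

By compactness, the kernel of $f_\infty$ on $G_y$ shrinks to $e(x)$ as $y\to x$. As $G$ has no small subgroups, this kernel is trivial for $y$ near $x$. The fibres are connected and have the same dimension, so $f_\infty$ is then an isomorphism on $G_y$. After shrinking $A$, the map $(q,f_\infty):G_A\to A\times G_x$ is a continuous bijection of compact spaces, and so a trivialisation.
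\end{proof}

\subsection{Vector space objects are vector bundles}

To remove the hypothesis on the base we use Smith's theorem: every component of the fixed set of a continuous involution of a manifold is a $\Z/2$-homology manifold \cite[\S V.16]{Bredon}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The fibres are torsion-free, so $M\cong e(M)$ is the fixed set of the involution $v\mapsto-v$ of $E$. Its components are open, because $M$ is a retract of a locally connected space. By Smith's theorem, Lemma~\ref{lem:thom} applies with $\Lambda=\Z/2$. By Proposition~\ref{prop:fibres}, the fibres are Lie groups of locally constant dimension $d$. Being connected, abelian and torsion-free, they are isomorphic to $\R^d$. No compact subset of $E$ can then contain a non-trivial subgroup. So $E$ is locally Lie by Theorem~\ref{thm:C}.

The map $\exp:\g\to E$ is a continuous fibrewise isomorphism. To see that its inverse is continuous, let $v_n\to v=\exp X$, and choose $X_n\in\g_{q(v_n)}$ with $X_n\to X$. Then $v_n-\exp X_n$ tends to the zero of $E_{q(v)}$, so it equals $\exp Y_n$ with $Y_n\to0$. Hence $\exp^{-1}(v_n)=X_n+Y_n\to X$. Thus $E\cong\g$ is a vector bundle.

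A continuous scalar multiplication is determined by the addition, since $t\mapsto tv$ must be the unique one-parameter subgroup with value $v$ at $1$. For the same reason, every morphism of group bundles between vector bundles is linear. The fibres of a vector space object are connected and torsion-free, so the statement about categories follows.
\end{proof}

\begin{remark}
The isomorphism $E\to\g$ sends $v$ to the curve $t\mapsto tv$. For a smooth vector bundle, the derivative of this curve at $0$ is the vertical lift $\lambda(v)$. So $\g$ takes the place of the vertical tangent bundle along the zero section. The universality of the lift, which is an axiom in \cite{MacAdam}, appears here as a conclusion.
\end{remark}

\subsection{Additive bundles and smoothability}

The tangent bundles of a tangent category are additive bundles, and need not have negatives. Between manifolds, the Thom class supplies inverses near the identity section.

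\begin{proposition}\label{prop:monoid}
Let $E\to M$ be a monoid bundle such that $M$ is a manifold and $e(M)$ has a neighbourhood that is a manifold. Then some open neighbourhood of $e(M)$ consists of invertible elements and is homeomorphic over $M$ to a neighbourhood of the zero section in a vector bundle, with $e$ corresponding to the zero section.
\end{proposition}

\begin{proof}
Fix $x_0\in M$, and take $V$, $W$ and $\tau$ from Lemma~\ref{lem:thom}, with $W$ an open subset of a Euclidean chart. Let $A\subseteq V$ be a compact neighbourhood of $x_0$. Let $O$ be an open neighbourhood of $e(A)$ in $E_A$ with compact closure $S\subseteq W$. Choose $\epsilon>0$ so that the $\epsilon$-neighbourhood of $S$ lies in $W$, and that of $S\setminus O$ misses $e(V)$.

If $a\in E_x$ is close enough to $e(x_0)$, then $ab$ and $ba$ are within $\epsilon$ of $b$ for all $b\in S_x$. Straight lines give a homotopy from $b\mapsto ab$ to the inclusion, through maps of pairs
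\[
(S_x,S_x\setminus O_x)\to(W,W\setminus e(V)).
\]
The inclusion pulls $\tau$ back to $\tau_x\in H^d_c(O_x)$, which is non-zero because its trace is $1$. So $b\mapsto ab$ cannot miss $e(V)$, and $a$ has a right inverse in $S_x$. In the same way it has a left inverse. Near $e(x_0)$, inversion has a closed graph and takes values in the compact set $S$, so it is continuous.

The closed subset $G=\{(a,b):ab=ba=e(q(a))\}$ of $E\times_ME$ is a group bundle, with product $(a,b)(a',b')=(aa',b'b)$. We have shown that the first projection $G\to E$ is a homeomorphism between open neighbourhoods of the identity sections. So $G$ satisfies condition (d) of Theorem~\ref{thm:C}, and is locally Lie.
\end{proof}

The \emph{tangent microbundle} of $M$ is the germ of the first projection $M\times M\to M$ along the diagonal. By Kirby and Siebenmann \cite[Essay IV]{KirbySiebenmann}, a manifold of dimension at least five has a smooth structure if its tangent microbundle is isomorphic to the germ of a vector bundle along the zero section.

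\begin{corollary}\label{cor:smoothing}
A manifold of dimension at least five is smoothable if and only if its tangent microbundle is isomorphic to the germ of a monoid bundle along the identity section. The monoid bundle can then be taken to be additive.
\end{corollary}

\begin{proof}
For a smooth manifold take the tangent bundle. For the converse, apply Proposition~\ref{prop:monoid} and the theorem just quoted.
\end{proof}

\subsection{Groupoids}

A group bundle is a groupoid whose source and target maps agree. For general groupoids, Proposition~\ref{prop:fibres} survives in a homological form.

We use the following criterion for Poincar\'e duality \cite[Lecture V]{Scholze}; see also \cite{Zavyalov}. Let $f:X\to Y$ be a map of finite-dimensional spaces, with diagonal $\Delta:X\to X\times_YX$ and projections $p_1,p_2$. Given morphisms $\alpha:f_!\Z_X[d]\to\Z_Y$ and $\beta:\Delta_!\Z_X\to\Z_{X\times_YX}[d]$, form the composites
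\begin{equation}\label{eq:triangles}
\Z_X=p_{i!}\Delta_!\Z_X\xrightarrow{\ \beta\ }p_{i!}\Z_{X\times_YX}[d]\cong f^*f_!\Z_X[d]\xrightarrow{\ \alpha\ }\Z_X\qquad(i=1,2).
\end{equation}
If both are isomorphisms, then $f$ is cohomologically smooth with dualising complex $\Z_X[d]$. In particular, its fibres are $\Z$-homology manifolds of dimension $d$. (Up to sign and shift, \eqref{eq:triangles} are the triangle composites of an adjunction. The criterion is usually stated with identities, but as for any adjunction it is enough that they are invertible.)

\begin{theorem}\label{thm:groupoids}
Let $G\rightrightarrows M$ be a topological groupoid such that $G$ and $M$ are manifolds. Then every fibre of the source map $s$ is a $\Z$-homology manifold of dimension $d=\dim G-\dim M$.
\end{theorem}

\begin{proof}
Fix $x_0\in M$, and apply Lemma~\ref{lem:thom} to $s$ and the unit section $e$. Choose a connected open neighbourhood $X\subseteq W$ of $e(x_0)$ so small that $\delta(g,h)=hg^{-1}$ maps $X\times_VX$ into $W$. The preimage of $e(V)$ under $\delta$ is the diagonal. Let $\beta=\delta^*\tau$, and let $\alpha$ be the restriction of $\mathrm{tr}$ to $X$.

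Since $X$ is connected, each composite \eqref{eq:triangles} is multiplication by an integer, which we compute at $e(x_0)$. The first is $\mathrm{tr}_{x_0}(\tau_{x_0})=1$. The second is $\mathrm{tr}_{x_0}((\iota^*\tau)_{x_0})$, where $\iota$ is inversion. By construction, $\tau$ generates $e^!\Z_W[d]\cong\Z_V$. As $\iota$ is a homeomorphism that fixes $e(M)$ pointwise, $\iota^*\tau=\pm\tau$ near $e(x_0)$. So the second integer is $\pm1$, and the criterion applies.

Thus every source fibre is a homology manifold of dimension $d$ near its unit. Right translation by an arrow $g:x\to y$ identifies $s^{-1}(y)$ near $e(y)$ with $s^{-1}(x)$ near $g$, which finishes the proof.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{example}
The total space must be a manifold. The union of the axes $\{(x,v)\in\R^2:xv=0\}$ is a vector space object over $\R$, and it is not a vector bundle.
\end{example}

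\begin{example}
In Theorem~\ref{thm:A}, the base cannot be allowed to have a boundary. The map $\mathbb C\to[0,\infty)$, $z\mapsto|z|$, is a group bundle with $e(t)=t$ and product $zw/|z|$ (taken to be $0$ at the origin). Its fibres are circles that shrink to a point. This also shows that Theorem~\ref{thm:B} needs the fibres to be torsion-free.
\end{example}

\begin{example}
The identity section is needed. The orbit map $\mathbb C^2\to\mathbb C^2/S^1\cong\R^3$ for the scalar action is an open map of manifolds. Each fibre is a torsor, and the torsor operation $(zu,u,w)\mapsto zw$ is continuous on the triple fibre product. But the map is not a submersion at the origin.
\end{example}

\begin{example}
Theorem~\ref{thm:groupoids} cannot be improved to give manifolds. Bing's dogbone space $X$ is not a manifold, while $X\times\R\cong\R^4$ \cite{Bing}. The product of the pair groupoid of $X$ with the unit groupoid of $\R^2$ has arrow space $X\times X\times\R^2\cong\R^8$ and object space $X\times\R^2\cong\R^5$. Its source fibres are copies of $X$.
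\end{example}

For smooth vector bundles, the addition can be recovered from the lift \cite{MacAdam} or from the homotheties \cite{GR}. Our last example shows that in topological manifolds the homotheties cannot replace the addition.

\begin{example}
Let $\Sigma$ be the intersection of $\{z_1^3+z_2^5+z_3^7=0\}$ with the unit sphere of $\mathbb C^3$. It is a homology $3$-sphere that is not simply connected, and $z\mapsto-z$ acts freely on it. Let $C\subseteq\mathbb C^3$ be the union of the real lines through $0$ and a point of $\Sigma$. This is the open cone on $\Sigma$, so $\R\times C$ is a manifold by the double suspension theorem \cite{Cannon}. The monoid $(\R,\cdot)$ acts on the fibres of $\R\times C\to\R$ by scaling. Zero retracts onto a section, and the non-zero scalars act freely away from that section. However, the fibre $C$ is not a manifold at its vertex.
\end{example}

\end{document}
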